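# Finite-Time and Finite-Size Scalings of the Continuous-Time Cloning Algorithm: Exact Exponents and Amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cloning algorithms estimate the scaled cumulant generating function (CGF) of an additive observable by simulating $N_c$ copies of a system during a time $t$. In the continuous-time algorithm, a copy is cloned according to the time it has waited in its last configuration. Its systematic error was conjectured, from simulations, to scale as $1/t$ and $1/N_c$. We determine this error for every finite irreducible Markov process with a nonnegative cloning rate, as $t$ and $N_c$ grow in any order. The $1/t$-scaling always holds. The finite-size error is asymptotic to $\kappa/N_c$, $\kappa\log N_c/N_c$ or $\kappa N_c^{1-\beta}$, according to whether an explicit index $\beta>1$ is above, at or below 2. The amplitude $\kappa$ is obtained in closed form. The conjecture thus holds at moderate bias and can fail at strong bias, already for two states. For negative cloning rates, the estimator can have a wrong infinite-time limit or diverge. A simple modification restores both scalings for every observable and every bias.

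## I. Introduction

The rare trajectories of a Markov process are described by large deviation functions [1], which direct simulation can hardly reach. **Cloning algorithms** evolve many copies of the system and multiply those that behave atypically. They were introduced in discrete time by Giardinà, Kurchan and Peliti [2] and in continuous time by Lecomte and Tailleur [3]. Their output depends on the number of clones $N_c$ and on the simulation time $t$. The difference between its mean and the CGF is the **systematic error**.

This error is the subject of the thesis of Guevara Hidalgo [4] and of his papers with Nemoto and Lecomte [5,6]. For a discrete-time algorithm with a vanishing time step, they derived corrections in $1/t$ and $1/N_c$. For the continuous-time algorithm they observed the same scalings numerically, based an extrapolation method on them, and conjectured their general validity. The obstacle to a proof is that cloning follows random waiting times, so that one step may affect any fraction of the population.

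Rigorous error bounds for mean-field particle systems go back to Del Moral and Miclo [7] and Rousset [8]. Angeli, Grosskinsky, Johansen and Pizzoferrato [9,10] extended them to continuous-time cloning, with a time-uniform $O(1/N_c)$ bound on the bias. In their algorithm the law of the number of offspring depends only on the configuration, and their theorem requires that a bounded number of clones change at each step. It therefore does not cover the algorithm of Refs. [4,6], whose cloning factor has a power-law tail.

In this paper we analyze that algorithm directly. We obtain the exponent and the amplitude of its systematic error, and hence, for nonnegative cloning rates, the exact range in which the conjecture holds.

The derivation uses the unbiasedness of the reconstructed population [7,10], and the reproductive value and stable age distribution of a branching process [11]. A relation between bias and variance is known for particle filters [12]. Power-law offspring numbers are known to produce a time scale $N^{\beta-1}$ in population genetics [13], and related exponents occur in semi-pushed fronts [14]. Here the tail index is not an input. It depends on how long a clone escapes erasure by the others, and most of the work consists in computing this probability.

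The paper is organized as follows. Sec. II defines the algorithm and Sec. III states the scalings. Sec. IV gives an exact expression of the error, which Secs. V and VI evaluate. Sec. VII treats the infinite-time limit at fixed $N_c$, including negative cloning rates. Examples are given in Sec. VIII and a discussion in Sec. IX.

## II. Continuous-Time Population Dynamics

### II.1 Large Deviations of Additive Observables

Consider an irreducible Markov process on a finite set $\mathcal S$, with transition rates $W(C\to C')$ and escape rates $r(C)$. For an observable
$$\mathcal O=\sum_{\text{jumps }C\to C'}\alpha(C,C')+\int_0^t b(C(t'))\,dt',$$
the CGF is $\psi=\lim_{t\to\infty}t^{-1}\log\langle e^{-s\mathcal O}\rangle$. The $s$-modified rates are $W_s=e^{-s\alpha}W$, with escape rates $r_s$, and the **cloning rate** is $\delta r_s=r_s-r-sb$. We fix $s$ and write
$$N=N_c\ge2,\qquad q=r_s,\qquad p=W_s/r_s,\qquad V=\delta r_s .$$
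Then $\psi$ is the Perron eigenvalue of the matrix $\mathcal L=q(p-1)+V$. Only $(q,p,V)$ matter below, and we allow $p(C,C)>0$.

### II.2 The Cloning Algorithm

The state of a clone is $x=(C,a)$, where the **age** $a$ is the time since its last jump. Its **cloning factor** is $Y(x)=e^{aV(C)}$. Unless stated otherwise, all clones start at $(C_0,0)$. The algorithm of Refs. [4,6] is the following.

1. Each clone waits an exponential time of rate $q(C)$. We call the end of this time an **event**.
2. At its event, the clone is replaced by $y=\lfloor Y+\epsilon\rfloor$ offspring of age zero, with $\epsilon$ uniform on $[0,1]$. The offspring draw their configurations independently from $p(C,\cdot)$.
3. If $y>1$, then $y-1$ clones chosen uniformly among the $N+y-1$ are erased. If $y=0$, a uniformly chosen remaining clone is copied.

The CGF estimator is
$$\Psi^{(N)}_t=\frac1t\log Z_t,\qquad Z_t=\prod_{\text{events up to }t}\frac{N+y-1}{N}.$$

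Until Sec. VII.2 we assume
$$V\ge0,\qquad V\not\equiv0, \tag{1}$$
so that $y\ge1$. This includes the dynamical activity for every $s<0$, and the total current of the symmetric exclusion process on a ring for every $s\neq0$.

## III. Finite-Time and Finite-$N_c$ Scalings

Let $\ell$ and $R$ be positive left and right eigenvectors of $\mathcal L$. Set
$$\bar R=pR,\qquad \lambda=q+\psi,\qquad k=\lambda-V .$$
The eigenvalue equations read
$$q\bar R=kR,\qquad \sum_C\ell(C)q(C)p(C,C')=\ell(C')k(C'). \tag{2}$$
Hence $k>0$. Also $\psi\sum_C\ell=\sum_C\ell V$, so $\psi>0$. We normalize by $\sum_C\ell k/\lambda=\sum_C\ell R=1$, and define
$$\beta_C=\frac{r_s(C)+\psi}{\delta r_s(C)}\in(1,\infty],\qquad \beta=\min_C\beta_C . \tag{3}$$
The meaning of $\beta_C$ is as follows. In a large population a clone has its event at rate $q$ and is erased at rate $\psi$. Its cloning factor then has a Pareto tail of index $\lambda/V$.

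| Regime | Scale $\varepsilon_N$ | Amplitude $\kappa>0$ |
|---|---|---|
| $\beta>2$ | $N^{-1}$ | $\displaystyle\sum_{C:\,V(C)>0}\ell q\bar R^2\,\frac{\zeta(\beta_C-1)}{\beta_C}-\frac\psi2$ |
| $\beta=2$ | $N^{-1}\log N$ | $\displaystyle\frac12\sum_{C:\,\beta_C=2}\ell q\bar R^2$ |
| $1<\beta<2$ | $N^{1-\beta}$ | $\displaystyle\frac{\pi(\beta-1)}{\beta\sin(\pi(2-\beta))}\sum_{C:\,\beta_C=\beta}\ell q\bar R^{\beta}$ |

*Table I. Systematic error due to finite $N$. Here $\zeta$ is the Riemann zeta function.*

**Theorem 1.** *Assume (1). As $N\to\infty$ and $t\to\infty$, with no relation between them,*
$$E\,\Psi^{(N)}_t=\psi+\frac{\log R(C_0)}{t}-\kappa\,\varepsilon_N+o\!\left(\frac1t+\varepsilon_N\right). \tag{4}$$

**Theorem 2.** *Assume (1). For each fixed $N$, $\Psi^{(N)}_t$ converges almost surely to a constant $\Psi^{(N)}_\infty$. There are constants $b_N$ and $c_N>0$ such that*
$$E\,\Psi^{(N)}_t=\Psi^{(N)}_\infty+\frac{b_N}{t}+O(e^{-c_Nt}).$$
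*Moreover, $\psi-\Psi^{(N)}_\infty\sim\kappa\,\varepsilon_N$ as $N\to\infty$.*

In the notation of Ref. [4], the scaling exponents are therefore $\gamma_t=1$ and $\gamma_{N_c}=\min(1,\beta-1)$.

**Conventions.** In Secs. IV–VI, $N$ is large. The letter $c$ denotes positive constants that do not depend on $N$, on time or on the initial population. We fix $\delta\in(0,1)$ with $1+\delta<\beta$. The average of a function $f$ over the clones at time $t$ is $m_t(f)$. We also set
$$h(C,a)=Y(C,a)R(C),\qquad \mu(C,da)=\ell(C)k(C)e^{-\lambda(C)a}\,da .$$
We call $h$ the **value** of a clone. The measure $\mu$ is a probability, with $\mu(Y\mathbf 1_C)=\ell(C)$ and $\mu(h)=1$.

## IV. An Exact Expression of the Systematic Error

### IV.1 The Cost of Removing a Clone

We split each event into one **branching step** followed by $y-1$ **erasure steps**, each of which removes one uniformly chosen clone. Let $n$ be the number of clones just before a step and $H$ their total value. To a step that removes a clone of value $h$ we assign the ratio
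$$\rho=\frac{H-h+S}{H}\quad\text{(branching)},\qquad \rho=\frac n{n-1}\,\frac{H-h}{H}\quad\text{(erasure)}. \tag{5}$$
Here $S$ is the total value of the offspring. The **cost** of the step is
$$\phi(\rho)=\rho-1-\log\rho\ge0 .$$
Let $\mathcal C_t$ be the total cost up to time $t$.

Consider $M_t=e^{-\psi t}Z_t\,m_t(h)$. An event multiplies $M$ by the product of the ratios of its steps. Each erasure ratio has conditional mean 1. Since $ES=Y\bar R$, Eq. (2) gives, for the branching steps,
$$\sum_i q_i\,E(\rho_i-1)=\frac1H\sum_i(\psi-V_i)h_i .$$
This is minus the rate of change of $\log M$ between events.

Therefore $M$ is a martingale and $E\log M_t=\log M_0-E\,\mathcal C_t$, from any deterministic initial population. All terms are integrable, because on a bounded time interval the ages are bounded and the number of events is dominated by a Poisson variable. For our initial condition,
$$E\log Z_t=\psi t+\log R(C_0)-E\log m_t(h)-E\,\mathcal C_t . \tag{6}$$

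### IV.2 Bounds on the Cost

Let $g(x)=\min(x,x^2)$, so that $g(x)\le x^{1+\delta}$. A step that removes a clone of factor $Y$ satisfies
$$\phi(\rho)\le c\,g(Y/n)\le c\,g(Y/N). \tag{7}$$
To see this, we use $\phi(\rho)\le(\rho-1)^2/\rho$.

For a branching step, $S$ and $h$ are both comparable to $Y$, and $H\ge\max(h,N\min R)$. So $\rho\ge1/c$ and $|\rho-1|\le c\min(1,Y/N)$.

For an erasure step, $\rho=U'/U$, where $U$ and $U'$ are the mean values before and after the step. Both are at least $\min R$. If $U'\ge U$, then $\rho\le n/(n-1)$ and the cost is at most $(n-1)^{-2}$. Otherwise $0<U-U'\le h/n$, and the cost is at most $(U-U')^2/(UU')\le c\,g(h/n)$.

Some offspring are erased in the very event that creates them. Each step erases one of them with probability at most $\min(1,y/N)$. By (7), their mean total cost in an event whose parent has factor $Y$ is at most
$$c\,E\Big[\min(1,y/N)\sum_{n=N+1}^{N+y-1}n^{-2}\Big]\le\frac cN\,g(Y/N). \tag{8}$$

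## V. Population Dynamics over Logarithmic Times

### V.1 Mean Evolution

Let $x_t$ be the configuration and age of a single copy that jumps with rates $qp$. Define
$$u^f_t(x)=e^{-\psi t}\,E_x\Big[f(x_t)\prod_{\text{jumps up to }t}Y\Big].$$
Decomposing at the last jump gives
$$u_t^f(C,a)=e^{-\lambda(C)t}f(C,a+t)+Y(C,a)\sum_{C'}\int_0^t\big[e^{(t-v)(\mathcal L-\psi)}qp\big](C,C')\,e^{-\lambda(C')v}f(C',v)\,dv . \tag{9}$$
By the Perron–Frobenius theorem, $e^{t(\mathcal L-\psi)}(C,C')\to R(C)\ell(C')$. Together with (2), this gives, for continuous $f=O(Y)$,
$$|u^f_t|\le cY,\qquad \lim_{t\to\infty}\sup_x\frac{|u_t^f-\mu(f)h|}{Y}=0,\qquad \mu(u_t^f)=\mu(f). \tag{10}$$

Set $J=\lfloor N^{1/5}\rfloor$ and $T_N=(\log N)^2$. Define $w^f_t$ as $u^f_t$, with each factor $Y$ replaced by $Y\wedge J$. A **test function** is a continuous $f$ with $0<\inf f\le\sup f<\infty$. For a test function and $t\le T_N$,
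$$0\le u^f_t-w^f_t\le cY\big[(1+t)J^{-\delta}+\min\big(1,(Y/J)^\delta\big)\big],\qquad \frac1c\le w_t^f\le cJ . \tag{11}$$

For the first bound, note that
$$\prod_jY_j-\prod_j(Y_j\wedge J)\le\sum_j(Y_j-J)^+\prod_{l\ne j}Y_l .$$
The Markov property then gives $u_t^f-w_t^f\le c\int_0^tu_v^F\,dv$, with $F=(Y-J)^+$. We insert $F\le Y\min(1,(Y/J)^\delta)$ in (9) and use $\lambda>(1+\delta)V$.

The upper bound on $w_t^f$ follows by conditioning on the first jump. For the lower bound it suffices to take $f=1$. By (9) and (10), $u^1_t(C,0)$ is bounded below uniformly in $t$. The first bound transfers this to $w^1_t(C,0)$, and $w^1_t$ is nondecreasing in the age.

### V.2 An Inverse Moment

Write $\mathcal Z_t(f)=e^{-\psi t}Z_t\,m_t(f)$.

**Lemma 1.** *For a test function $f$, uniformly over $t\le T_N$ and over deterministic initial populations,*
$$E\,\mathcal Z_t(f)=m_0(u^f_t),\qquad E\,\frac1{\mathcal Z_t(f)}\le\frac{1+o(1)}{m_0(w^f_t)} .$$

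*Proof.* For $0\le v\le t$, put $w=w^f_{t-v}$ and $\bar w(C)=\sum_{C'}p(C,C')w(C',0)$. As a clone ages,
$$\frac{dw}{dv}=\lambda w-q\,(Y\wedge J)\,\bar w .$$
The same equation holds for $u^f_{t-v}$ with $Y$ in place of $Y\wedge J$. As in Sec. IV.1, $\mathcal Z_v(u^f_{t-v})$ is then a martingale, which gives the first identity.

For the second, let
$$\Sigma=\sum_iw(x_i),\qquad \Delta_i=\frac{(Y_i\wedge J)\bar w_i-w_i}{\Sigma}.$$
Between events, $1/\mathcal Z_v(w)$ has logarithmic derivative $\sum_iq_i\Delta_i$. An event of clone $i$ multiplies it by $(\Sigma/\Sigma^+)(U^+/U')$. Here $\Sigma^+$ and $U^+$ are the sum and the mean of $w$ after branching, and $U'$ is the mean after all erasures.

Given the branching step, $U'$ is the mean of a sample without replacement. It has expectation $U^+$ and, by (11), variance at most $cJ^2y/N^2$. Using $1/z=1-(z-1)+(z-1)^2/z$ and $w\ge1/c$, we obtain
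$$E\Big[\frac{U^+}{U'}\,\Big|\,\text{branching}\Big]\le\Big(1+\frac{cJ^3}{N^2}\Big)\Big(1+\frac{cJ^2(y-J)^+}{N^2}\Big). \tag{12}$$

Let $\Sigma^*$ be $\Sigma^+$ without the offspring beyond the first $J$. By (11),
$$\Sigma^+\ge\Sigma^*\Big(1+\frac{(y-J)^+}{cNJ}\Big).$$
Since $J^3=o(N)$, this factor dominates the last factor of (12).

Finally, $\Sigma^*/\Sigma-1$ has mean $\Delta_i$, because $E(y\wedge J)=Y\wedge J$. It is also $O(J/N)$, because $w\le c$ at age zero. The mean multiplier is thus at most $1-\Delta_i+cJ^3/N^2$.

Summing over $i$, the drift of $1/\mathcal Z_v(w)$ is at most $cJ^3/N$ times its value. Gronwall's lemma concludes, since $J^3T_N/N\to0$. ∎

Take $f=1$ and iterate over intervals of length $T_N$. For every initial population and every $t\ge0$, we get
$$E[1/Z_t]\le c\,e^{-(\psi-c/T_N)t}. \tag{13}$$

### V.3 Convergence to the Stable Age Distribution

A sequence of random populations, indexed by $N$, is **tame** if for every $\eta>0$
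$$\lim_{A\to\infty}\limsup_{N\to\infty}P\big[m((Y-A)^+)>\eta\big]=0 .$$
It is **equilibrated** if, in addition, $m(f)\to\mu(f)$ in probability for all bounded continuous $f$. By truncation, this convergence then extends to all continuous $f=O(Y)$.

**Lemma 2.** *Let $t_N\le T_N$.*

*(a) If the initial population is tame and $t_N\to\infty$, then $m_{t_N}(f)\to\mu(f)$ in probability for all bounded continuous $f$.*

*(b) Suppose the initial population is equilibrated, and $t_N$ is constant or tends to infinity. Then $e^{\psi t_N}/Z_{t_N}\to1$ in $L^1$, and $\sup_{v\le t_N}|M_v-1|\to0$ in probability.*

*Proof.* Let $f$ be a test function. Tameness and (11) give $m_0(u^f_{t_N}-w^f_{t_N})\to0$ in probability. Put $\xi=\mathcal Z_{t_N}(f)/m_0(u^f_{t_N})$. By Lemma 1, the mean of $\xi+1/\xi-2\ge0$ given the initial population tends to zero in probability. Hence $\xi\to1$ in probability.

Part (a) follows from (10) and $m_t(f)=\mathcal Z_t(f)/\mathcal Z_t(1)$, after adding a constant to $f$.

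In case (b), Eq. (10) gives $\mathcal Z_{t_N}(f)\to\mu(f)$ in probability. Thus $e^{\psi t_N}/Z_{t_N}\to1$ in probability. By Lemma 1, the upper limit of its mean is at most 1, so the convergence holds in $L^1$.

Next, $M_{t_N}\ge\mathcal Z_{t_N}(h\wedge A)\to\mu(h\wedge A)$, and this limit increases to 1 with $A$. So $E(1-M_{t_N})^+\to0$. The conditional mean of $M_{t_N}$ is $m_0(h)\to1$. Therefore the conditional mean of $|M_{t_N}-1|$ tends to zero in probability, and Doob's maximal inequality concludes. ∎

## VI. Systematic Errors due to Finite $N_c$

### VI.1 Lifetime of a Clone

Tag a clone of age zero in configuration $C$, and call the other $N-1$ clones its **environment**. Until the tagged clone is removed, the environment evolves exactly as the algorithm with $N-1$ clones.

More precisely, run that algorithm for all times and mark its quantities with a prime. Give the tagged clone an independent clock of rate $q(C)$. At each erasure step in which the environment has $n-1$ members, erase the tagged clone with probability $1/n$. Up to the removal of the tagged clone, this reproduces the $N$-clone dynamics.

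Given the environment, the probability of escaping erasure up to age $a$ is
$$D_a=\prod_{\text{events up to }a}\frac N{N+y-1}.$$
Bernoulli's inequality gives
$$1/Z'_a\le D_a\le(1/Z'_a)^{1-1/N}. \tag{14}$$

Let $\tau$ be the age at removal. From (13), (14) and Jensen's inequality, in any environment,
$$P(\tau>a)\le c\,e^{-(\lambda(C)-c/T_N)a}. \tag{15}$$
With (7), the cost of this removal satisfies
$$E[\text{cost};\ \tau>a]\le c\,N^{-1-\delta}e^{-a/c}. \tag{16}$$

**Lemma 3.** *Suppose the initial environment is equilibrated. Let $a_N=0$, or let $a_N\to\infty$ with $a_N=O(\log N)$. Then $P(\tau>a_N)\sim e^{-\lambda a_N}$. Conditionally on $\tau>a_N$:*

- *The time $\tau-a_N$ and the cause of removal converge in law to those given by two independent exponential clocks, of rates $q$ (branching) and $\psi$ (erasure).*
- *At the removal step, $n/N\to1$ and $H_e/N\to1$ in probability, where $H_e$ is the total value of the other clones.*

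*Proof.* By Lemma 2(b) and (14), $e^{\psi(a_N+v)}D_{a_N+v}\to1$ in $L^1$ for each fixed $v\ge0$. This gives the tail of $\tau$ and the first assertion. It also shows that conditioning on $\tau>a_N$ changes the law of the environment by a density that tends to 1 in $L^1$.

Since $Z'$ is monotone, $e^{-\psi v}Z'_v\to1$ uniformly on each window $[a_N,a_N+A]$, in probability. Hence all events in the window have $y=o(N)$. Also $m'_v(h)=M'_ve^{\psi v}/Z'_v\to1$ uniformly there. At an erasure step, $H_e$ lies between its value after the event and its value before the event plus $y\max R$. This proves the second assertion. ∎

### VI.2 Births

A **birth** is the creation of an offspring that survives the erasures of its own event. Let $NB_N(t,C)$ be the mean rate of births in $C$ at time $t$, and put $B^*=\sup_t\sum_CB_N(t,C)$.

An event with $y$ offspring gives on average $yN/(N+y-1)\le\min(y,N)$ births. So $B^*$ is finite and $B^*\le c\sup_tE\,m_t(Y)$. On the other hand, summing (15) over the initial clones and all births gives
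$$E\,m_t(Y^{1+\delta})\le c(1+B^*).$$
We use $Y\le A+A^{-\delta}Y^{1+\delta}$ with a large constant $A$, and obtain
$$B^*\le c,\qquad \sup_tE\,m_t(Y^{1+\delta})\le c. \tag{17}$$

The population is therefore tame along any sequence of times. Let $t_N\to\infty$. Lemma 2(a), applied from time $t_N-\min(t_N,T_N)$, shows that the population at time $t_N$ is equilibrated. By (17), its averages of continuous functions $f=O(Y)$ converge in $L^1$.

We have $h\ge\min R$ and $0\le y-yN/(N+y-1)\le y^{1+\delta}N^{-\delta}$. Consequently, using (2),
$$E\log m_{t_N}(h)\to0,\qquad B_N(t_N,C)\to\mu\big(qY\,p(\cdot,C)\big)=\ell(C)k(C). \tag{18}$$

The environment of a clone born in $C$ at time $t_N$ is also equilibrated, its law being weighted by the birth rate. Indeed, parents with $Y>A$ contribute at most $cA^{-\delta}$ to $B_N$. For the other parents, the population before the event has density at most $cA$ with respect to its law at time $t_N$. The environment differs from that population by $O(A)$ clones. For $f=O(Y)$, this changes $m(f)$ by $O(A\max_iY_i/N)$, which tends to zero in probability by (17).

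### VI.3 Mean Cost of a Clone

Let $\Gamma_N(C)$ be the mean cost of removing a clone born in $C$, in an equilibrated environment. By (5), $\rho-1$ equals
$$\frac{S-h}{H_e+h}\quad\text{(branching)},\qquad \frac{H_e-(n-1)h}{(n-1)(H_e+h)}\quad\text{(erasure)}. \tag{19}$$
In what follows, functions of the configuration are evaluated at $C$.

**Case $\beta_C>2$.** Apply Lemma 3 with $a_N=0$. By (7) and (15), $N^2$ times the cost is uniformly integrable. Since $\phi(\rho)\sim(\rho-1)^2/2$ near $\rho=1$,
$$N^2\,\Gamma_N(C)\to\frac12\int_0^\infty e^{-\lambda a}\big[q\,E(S-h)^2+\psi(h-1)^2\big]\,da. \tag{20}$$

**Case $\beta_C=2$.** Let $a^*=\log N/V$ and split the ages into unit intervals. By (7) and (15), each interval below $a^*$ contributes $O(N^{-2})$, and so do all ages above $a^*$ together.

Consider an interval $[a_N,a_N+1]$ with $a_N\to\infty$ and $a^*-a_N\to\infty$. There $1\ll Y\ll N$, and $S/Y\to\bar R$ by the law of large numbers. Also $e^{-\lambda a}Y^2=1$. By Lemma 3 and (19), the interval contributes
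$$\frac{1+o(1)}{2N^2}\big[q(\bar R-R)^2+\psi R^2\big]=\frac{1+o(1)}{2N^2}\,q\bar R^2 ,$$
where we used $q\bar R=kR$ and $\lambda=2k$. The estimate is uniform, since the sequence $a_N$ is arbitrary. Summing the intervals and using $k=V$,
$$k\,\Gamma_N(C)\sim\frac{q\bar R^2\log N}{2N^2}. \tag{21}$$

**Case $\beta_C<2$.** Take $a_N=\log(N/A)/V$ with $A$ fixed. By (7) and (15), ages below $a_N$ contribute at most $cN^{-\beta_C}A^{\beta_C-2}$. Conditionally on $\tau>a_N$, the cost is uniformly integrable, by the same bounds and because $\beta_C>1$.

We apply Lemma 3, change variables to $x=YR/N$, and let $A\to\infty$. With $\theta=\bar R/R=k/q$, this gives
$$N^{\beta_C}\,\Gamma_N(C)\to\frac{R^{\beta_C}}V\big[q\,I(\theta)+\psi\,I(0)\big],\qquad I(\theta)=\int_0^\infty\phi\Big(\frac{1+\theta x}{1+x}\Big)\frac{dx}{x^{1+\beta_C}} .$$

To compute $I$, write
$$\phi\Big(\frac{1+\theta x}{1+x}\Big)=(1-\theta)\frac{x^2}{1+x}+\phi(1+\theta x)-\phi(1+x).$$
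Let
$$I_*=\int_0^\infty \frac{x^{1-\beta_C}}{1+x}\,dx=\frac{\pi}{\sin(\pi(2-\beta_C))}.$$
An integration by parts gives $I(\theta)=I_*\big[1-\theta+(\theta^{\beta_C}-1)/\beta_C\big]$. Since $q(1-\theta)=V-\psi$ and $(q+\psi)/\beta_C=V$, only the term in $\theta^{\beta_C}$ survives. Using $k/\lambda=(\beta_C-1)/\beta_C$, we arrive at
$$k\,\Gamma_N(C)\sim I_*\,\frac{\beta_C-1}{\beta_C}\,q\bar R^{\beta_C}\,N^{-\beta_C}. \tag{22}$$

### VI.4 The Amplitude

We now check that
$$N\sum_C\ell(C)k(C)\,\Gamma_N(C)\sim\kappa\,\varepsilon_N. \tag{23}$$
For $\beta\le2$, the configurations with $\beta_C=\beta$ dominate, and (21) and (22) give the entries of Table I.

For $\beta>2$, Eq. (20) gives
$$2\kappa=\mu\big(q\,E(S-h)^2\big)+\psi\big(\mu(h^2)-1\big).$$
This is positive, because $h$ is not constant. We have $ES^2=Y\,p(R^2)+E[y(y-1)]\bar R^2$ and $q\,ES=kh$. Hence
$$2\kappa=\mu\big(qY\,p(R^2)\big)+\mu\big((2V-\lambda)h^2\big)+\mu\big(q\bar R^2E[y(y-1)]\big)-\psi .$$
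The first two terms equal $\sum_C\ell kR^2$ and $-\sum_C\ell kR^2$, and cancel. For the third, we use
$$E[y(y-1)]=2\sum_{j\ge1}(Y-j)^+,\qquad \mu\big(\mathbf 1_C(Y-j)^+\big)=\frac{\ell(C)}{\beta_C}\,j^{1-\beta_C}\quad\text{if }V(C)>0 .$$
The sum over $j$ produces the zeta function in Table I.

### VI.5 Proof of Theorem 1

Let $t=t_N\to\infty$. Each cost is charged to the clone that is removed. The mean lifetime cost of all clones born up to time $t$ is
$$N\int_0^t\sum_CB_N(v,C)\,\Gamma_N(v,C)\,dv, \tag{24}$$
where $\Gamma_N(v,C)$ is the mean cost for a clone born in $C$ at time $v$. This differs from $E\,\mathcal C_t$ by three terms.

- The initial clones cost $O(N^{-\delta})$, by (16).
- Clones born before $t$ and removed after $t$ cost $O(N^{-\delta})$, by (16) and (17).
- Offspring erased in their own event cost $O(tN^{-1-\delta})=o(t\varepsilon_N)$, by (8) and (17).

In (24), the times before $t_0=\min(\sqrt t,\log N)$ contribute $O(N^{-\delta}\log N)$. Every sequence $v_N\ge t_0$ tends to infinity. So by Sec. VI.2 and (23), the cost per unit time is $(\kappa+o(1))\varepsilon_N$, uniformly over $v\ge t_0$. Therefore
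$$E\,\mathcal C_t=(\kappa+o(1))\,\varepsilon_N\,t+o(1).$$
Inserting this and (18) in (6) proves (4). ∎

## VII. Infinite-Time Limit at Fixed $N_c$

In this section, constants may depend on $N$.

### VII.1 Proof of Theorem 2

The configurations and ages of the clones form a Markov process. Choose $C_1$ with $V(C_1)>0$ and $C_2$ with $p(C_1,C_2)>0$. Let $T=|\mathcal S|+1+\log N/V(C_1)$. From any population, consider the following scenario, in which no other event occurs before $T$.

1. One line of descent follows a path to $C_1$, making each jump within unit time. At each jump, some offspring is retained with probability at least $1/N$, whatever the value of $y$.
2. The clone in $C_1$ has its event at a time in $[T-1,T]$. Its age then ensures $y\ge N$.
3. All retained clones are its offspring, which has probability at least $\binom{2N-1}N^{-1}$, and they all lie in $C_2$.

This scenario has probability bounded below, and so has the density of its last event time. Hence the law at time $T$ dominates a fixed multiple of a fixed probability, namely that of $N$ clones in $C_2$ with a common uniform age in $[0,1]$. By Doeblin's theorem [15], the process converges exponentially fast in total variation to a unique stationary law. The scenario also shows that the largest age $a_{\max}$ has an exponential tail, uniformly in time.

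An event increases $\log Z$ by at most $\log2+a_{\max}\max V$. So the compensator rate $G_t$ of $\log Z_t$ is bounded in $L^2$. By the Cauchy–Schwarz inequality, $EG_t$ converges exponentially fast to its stationary value, which we call $\Psi^{(N)}_\infty$. Integrating in time gives the expansion in $1/t$.

The martingale $\log Z_t-\int_0^tG_v\,dv$ has variance $O(t)$, so it is almost surely $o(t)$. The ergodic theorem then gives the almost sure limit.

Finally, choose $t_N$ so large that $|E\Psi^{(N)}_{t_N}-\Psi^{(N)}_\infty|+1/t_N=o(\varepsilon_N)$. Theorem 1 yields $\psi-\Psi^{(N)}_\infty\sim\kappa\varepsilon_N$. ∎

### VII.2 Negative Cloning Rates

Suppose now that $V(C)<0$ for all $C$, as for the activity with $s>0$. Then $y\in\{0,1\}$, and we call an event with $y=1$ a **success**.

The copy made in step 3 has the configuration and age of its model. Refs. [4,6] do not specify its waiting time, so we treat both natural choices. It may be **redrawn** independently. It may also be **inherited**, in which case simultaneous events are processed one after another, with independent $\epsilon$.

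**Theorem 3.** *Let $V<0$ and fix $N\ge2$.*

*(a) With redrawn waiting times, $\Psi^{(N)}_t\to Nq(C_\infty)\log(1-1/N)$ almost surely, for a random configuration $C_\infty$.*

*(b) With inherited waiting times, if $q(C)+V(C)\le0$ for some $C$, then $\Psi^{(N)}_t\to-\infty$ almost surely.*

*Proof.* Let $v_0=\min|V|$.

(a) From any population, the following has probability bounded below. No event occurs during one unit of time, and then clones $2,\dots,N$ are each replaced by a copy of clone 1.

As long as there is no success, the smallest age grows at least at unit speed. The total success rate a time $u$ later is thus at most $N(\max q)e^{-v_0u}$. So with probability at least $e^{-N\max q/v_0}$, no success ever occurs again.

By Lévy's zero–one law, almost surely the clones eventually share one configuration $C_\infty$ and have no more successes. Events then occur at rate $Nq(C_\infty)$, and each multiplies $Z$ by $1-1/N$.

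(b) Clones that share an event time form a group, and groups ring independently at rates $q$. A ring either produces a clone of age zero or lowers the number of groups. If there is only one group, it must produce such a clone. So at most $N$ rings produce a clone of age zero.

With probability bounded below, its line of descent then reaches $C$ through successes at bounded ages. After one more unit of time, again with probability bounded below, the other groups ring and all their members are replaced by copies of this clone. There is therefore a fixed $T$ such that, from any population, the clones at time $T$ form a single group in $C$ with probability bounded below.

This group rings after a further time $\Delta$, which is exponential of rate $q(C)$. Until the first success, each attempt leaves the population unchanged and multiplies $Z$ by $1-1/N$. The number of failed attempts dominates a geometric variable of mean $e^{|V(C)|\Delta}-1$. Its expectation is infinite, since $|V(C)|\ge q(C)$.

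Repeat this in successive rounds, each of duration $T$ or $T+\Delta$. The first $j$ rounds last $O(j)$ almost surely. Their numbers of failures dominate independent, identically distributed variables of infinite mean. Since $Z$ never increases, the law of large numbers concludes. ∎

### VII.3 Restoring the $1/N_c$-Scaling

Two standard devices remove all these effects: a constant shift of the cloning rate [9], and null jumps as in uniformization. For $V$ of any sign, let $\sigma=\max(0,-\min V)$ and $\omega=\max(V+\sigma)$. Run the algorithm with
$$\tilde q=q+\omega,\qquad \tilde p(C,C')=\frac{q(C)p(C,C')+\omega\,\delta_{CC'}}{q(C)+\omega},\qquad \tilde V=V+\sigma,$$
and subtract $\sigma$ from the estimator.

The new matrix is $\mathcal L+\sigma$. By (2), $k>0$ whatever the sign of $V$, so the new indices satisfy
$$\tilde\beta_C=1+\frac{k(C)+\omega}{V(C)+\sigma}>2 .$$
If $\tilde V\equiv0$, the estimator is exact. Otherwise Theorems 1 and 2 apply with $\varepsilon_N=1/N$. The modified algorithm therefore has the $1/t$- and $1/N_c$-scalings for **every additive observable and every $s$**.

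## VIII. Examples

### VIII.1 Dynamical Activity

For the activity, put $z=e^{-s}$, so that $q=zr$ and $V=(z-1)r$. For $s<0$,
$$\gamma_{N_c}(s)=\min\Big(1,\ \frac{1+\psi(s)/\max r}{e^{-s}-1}\Big).$$
Since $\psi>0$, we have $\beta>2$ for $-\log2\le s<0$, in every model.

As $s\to-\infty$, $\psi/z$ tends to the spectral radius $\varrho$ of the matrix of jump rates, so $\gamma_{N_c}\to\varrho/\max r$. By the Perron–Frobenius theorem, $\varrho<\max r$ unless $r$ is constant. Hence **in every model with a non-constant escape rate, the $1/N_c$-scaling fails for all sufficiently negative $s$**.

For $s>0$, the condition of Theorem 3(b) is $s\ge\log2$. The limit in Theorem 3(a) is at most $-e^{-s}\min r$, whereas $\psi\to0$ as $s\to0$.

### VIII.2 A Two-State Model

Take the annihilation-creation dynamics of Ref. [4], with $W(0\to1)=0.3$ and $W(1\to0)=0.7$. For the activity,
$$\psi=-\tfrac12+\tfrac12\sqrt{0.16+0.84z^2}.$$
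For $z>1$, one has $\beta<2$ exactly when $4z^2-18z+11>0$, that is,
$$s<-\log\frac{9+\sqrt{37}}4\approx-1.33 .$$
The exponent $\gamma_{N_c}$ tends to $\sqrt{3/7}$ as $s\to-\infty$. At $s=-0.2$, the value simulated in Refs. [4,6], Eq. (3) gives $\beta\approx6.1$. Theorem 1 thus accounts for the scalings observed there.

### VIII.3 Static Observables

Let $\alpha=0$ and $b\ge0$ with $b\not\equiv0$, and take $s<0$. Since $\psi\le\max V$,
$$\gamma_{N_c}\le\frac{\max r}{|s|\max b}.$$
The exponent can therefore be arbitrarily close to zero.

## IX. Discussion

For nonnegative cloning rates, we have determined the systematic error of the continuous-time cloning algorithm to leading order in both $t$ and $N_c$. The conjectured $1/N_c$-scaling holds if and only if $r_s+\psi>2\,\delta r_s$ in every configuration. This criterion requires only the rates and an estimate of $\psi$. When it fails, an extrapolation to infinite $N_c$ should use the scale of Table I, or the algorithm should be modified as in Sec. VII.3.

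Several questions remain open.

- **Negative cloning rates.** Theorem 3 concerns $t\to\infty$ at fixed $N_c$. It does not contradict the finite-time simulations of Ref. [4] at small positive $s$. We have not determined the error of the unmodified algorithm in that regime, for rates of mixed sign, or for the activity with inherited waiting times and $0<s<\log2$.
- **Other conventions.** The original algorithm of Ref. [3] applies the cloning factor at the start of each waiting time. Its exponents need not be those found here.
- **Large systems.** Our estimates are not uniform in the system size. They do not address the breakdown reported in Ref. [4] for the contact process on large lattices.
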